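\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\eqd}{\stackrel{d}{=}}

\title{A short proof that preconditioned designs satisfy\\ the Irrepresentable Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Puffer Transformation of Jia and Rohe turns a wide design matrix into a matrix with orthonormal rows. Their main theorem says that a uniformly random matrix of this kind, with its columns normalized, satisfies the irrepresentable condition with high probability. This paper proves the theorem from the definition of the uniform distribution and one Gaussian tail bound. The idea is to replace a column by a Gaussian combination of the columns. This shows at once that two columns are at least as close to orthogonal, in distribution, as two independent Gaussian vectors. The length of a column is never estimated. The result has explicit constants, holds for all $p\ge n\ge2$, and needs $n$ of order $s^2\log p$ for $s$ relevant predictors.

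For completeness, we also treat the two sign consistency theorems of Jia and Rohe. One of them is false as printed; we give a counterexample and prove a corrected version.
\end{abstract}

\noindent\textbf{Keywords:} Preconditioning, Lasso, Sign consistency, Stiefel manifold.

\section{Introduction}

Many regression problems have far more predictors than observations, and the analyst wants to know which few predictors matter. The Lasso \citep{tibshirani} answers this question reliably when the design satisfies the irrepresentable condition, and essentially only then \citep{zhaoyu}. Correlated predictors easily violate the condition.

\citet{jr12} proposed to left multiply the regression equation by a matrix $F$ that sets the nonzero singular values of the design $X\in\R^{n\times p}$ to one. When $n\ge p$, the columns of $FX$ are orthonormal and the condition is immediate. When $p>n$, only the rows are orthonormal, so $FX$ is a point of the Stiefel manifold. The case for preconditioning then rests on their Theorem 2, which we take as their main theorem: if $n>cs^4$ for a suitable constant $c$, then, asymptotically, a uniform point of the manifold satisfies the condition after column normalization with probability at least $1-4p^2e^{-\sqrt n}$.\footnote{A revised version appeared as \citet{jr15}. All theorem numbers and comparisons here, and the correction in Section \ref{sec:sign}, refer to the 2012 text. We have not compared them with the revision.}

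The difficulty is to bound the cosine between two columns, which are dependent. \citet{jr12} identify the Gram matrix of the two columns as a matrix Beta variable, extract three scalar Beta variables, derive concentration for these from $\chi^2$ inequalities, recover the inner product by polarization, and divide by the lengths. The shortest route that we know from existing results replaces the Beta calculations by the two-sided concentration inequality of \citet{dg} for the length of a random projection. It still needs that inequality, the polarization, and the division. \citet[Lemma 5]{wld} bound the diagonal and off-diagonal entries of a random projection by separate arguments, in a more general model with $p>c_0n$, $c_0>1$. Either route gives a sample size of order $s^2\log p$, so we do not claim this order as new. \citet{chenpeng} also study how orthonormalizing the rows changes the cosines. \citet{tropp12} compares Stiefel and Gaussian matrices through convex functions, a class that does not include the cosine.

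This paper treats the cosine as a single quantity. A cosine ignores scale, so one of the two columns can be exchanged for a Gaussian vector. Orthonormality of the rows gives the covariance of this vector exactly: it is the identity, except for a \emph{smaller} variance in the direction of the other column. Thus the dependence between the columns can only help. No density, concentration of lengths, polarization, or asymptotic estimate is needed.

The ingredients have precedents. Trading a random subspace for a Gaussian vector is the starting point of \citet{dg}. Rotations that fix a coordinate vector were applied to random projections by \citet{fanlv}. The tail bound (\ref{eq:ratio}) is standard; see, for example, \citet[Lemma A.24]{tadic}. The passage from small cosines to the irrepresentable condition is in \citet{tropp04} and \citet[Corollary 2]{zhaoyu}. Our contribution is the comparison in Lemma \ref{lem:angle} and the proof that it yields. Everything used is proved below.

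The paper is arranged as follows. Section \ref{sec:prelim} fixes notation. Section \ref{sec:low} briefly covers $n\ge p$. Section \ref{sec:high} states the main theorem, a companion result for unnormalized columns, and the corrected sign consistency theorem. Section \ref{sec:disc} concludes. Theorems 1--3 are numbered as in \citet{jr12}. \textbf{The complete proof of the main theorem is Appendix \ref{app:main}}, which uses no other result of this paper.

\subsection{Preliminaries}\label{sec:prelim}

Let $Y=X\beta^*+\epsilon$, where $X\in\R^{n\times p}$ has full rank and $\epsilon\sim N(0,\sigma^2I_n)$. Let $S$ be the support of $\beta^*$, let $s=|S|\ge1$, and let $b=\sign(\beta^*(S))$. For a matrix $A$, write $A_j$ for its $j$th column and $A(S)$ for the columns indexed by $S$. The norm $\|\cdot\|$ is Euclidean, $e_j$ is the $j$th coordinate vector, and $\cos(x,y)=x^Ty/(\|x\|\|y\|)$.

\begin{definition}
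A matrix $A$ satisfies the \textbf{irrepresentable condition} for $\beta^*$ with constant $\eta\in(0,1]$ if $A(S)$ has rank $s$ and $\|r(A)\|_\infty\le1-\eta$, where
\[
r(A)=A(S^c)^TA(S)\big(A(S)^TA(S)\big)^{-1}b .
\]
\end{definition}

Given the thin singular value decomposition $X=UDW^T$, the \textbf{Puffer Transformation} is $F=UD^{-1}U^T$. Put $\tilde X=FX=UW^T$ and $\tilde Y=FY$. For $\lambda>0$, the preconditioned Lasso is
\begin{equation}\label{eq:lasso}
\tilde\beta(\lambda)=\arg\min_\beta\ \tfrac12\|\tilde Y-\tilde X\beta\|^2+\lambda\|\beta\|_1 .
\end{equation}

\section{Low dimensional results}\label{sec:low}

When $n\ge p$, the preconditioned Lasso soft-thresholds the least squares estimator, as \citet{rohe} observed. The first theorem of \citet{jr12} follows directly from his observation.

\begin{theorem}\label{thm:low}
Suppose that $n\ge p$, $\Lambda_{\min}(X^TX/n)\ge C>0$, and $\min_{j\in S}|\beta^*_j|\ge2\lambda$. Then $\sign(\tilde\beta(\lambda))=\sign(\beta^*)$ with probability at least $1-p\exp\{-n\lambda^2C/(2\sigma^2)\}$.
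\end{theorem}

\section{High dimensional results}\label{sec:high}

When $p\ge n$, the matrix $\tilde X=(XX^T)^{-1/2}X$ belongs to the Stiefel manifold
\[
V(n,p)=\{V\in\R^{n\times p}:VV^T=I_n\}.
\]

\subsection{Uniform distribution on the Stiefel manifold}

\begin{definition}\label{def:unif}
A random $V\in V(n,p)$ is \textbf{uniform} if $VO\eqd V$ for every fixed orthogonal $p\times p$ matrix $O$. Its \textbf{normalized version} $\bar V$ has columns $V_j/\|V_j\|$.
\end{definition}

\begin{theorem}[Main theorem]\label{thm:main}
Let $V$ be uniform on $V(n,p)$, with $2\le n\le p$. Fix an integer $s\ge1$ and $\eta\in(0,1)$. With probability at least
\begin{equation}\label{eq:main}
1-\binom p2\exp\left\{-\frac{(n-1)(1-\eta)^2}{2(2s-1)^2}\right\},
\end{equation}
$\bar V$ satisfies the irrepresentable condition with constant $\eta$, simultaneously for all $\beta^*$ with at most $s$ nonzero entries. In particular, if $n\ge64s^4/(1-\eta)^4$, this probability is at least $1-4p^2e^{-\sqrt n}$.
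\end{theorem}

\noindent\textbf{Remarks.} The last sentence is Theorem 2 of \citet{jr12}, with an explicit constant ($c=1024$ for $\eta=1/2$) and without asymptotics. Those authors noted that their argument needs $n$ of order $s^4$ on the Stiefel manifold but only of order $s^2$ for an iid Gaussian design, and suspected that the gap came from the proof. It does: the proof in Appendix \ref{app:main} gives the same bound (\ref{eq:main}) for both designs.

\medskip
The estimator (\ref{eq:lasso}) uses $\tilde X$ without normalizing its columns. For this version and a fixed $\beta^*$, the whole irrepresentable score can be compared with its Gaussian counterpart. The next proposition is a supplement and is not used for Theorem \ref{thm:main}.

\begin{prop}\label{prop:raw}
Fix $\beta^*$ with $s\le n\le p$ and $s<p$. Let $V$ be uniform on $V(n,p)$, and let $G\in\R^{n\times p}$ have iid $N(0,1)$ entries. For every $t>0$,
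\[
P(\|r(V)\|_\infty\ge t)\le P(\|r(G)\|_\infty\ge t)\le(p-s)\left(1+\frac{t^2}{s}\right)^{-(n-s+1)/2}.
\]
\end{prop}

So, for a single $\beta^*$, a sample size of order $s\log p$ suffices, as it does for Gaussian designs \citep{wainwright}.

\subsection{Sign consistency}\label{sec:sign}

The next theorem turns the irrepresentable condition for $\tilde X$ into sign recovery. It is Theorem 3 of \citet{jr12} with a corrected third condition.

\begin{theorem}\label{thm:high}
Suppose that $p\ge n$ and $\min_iD_{ii}^2\ge p\,d_{\min}>0$. Suppose also that, for some $c>0$ and $\eta\in(0,1]$,
\begin{enumerate}
\item $\|r(\tilde X)\|_\infty\le1-\eta$;
\item $\Lambda_{\min}(\tilde X(S)^T\tilde X(S))\ge n/(cp)$;
\item $\min_{j\in S}|\beta_j^*|\ge2\lambda\sqrt s\,cp/n$.
\end{enumerate}
Then, with probability at least $1-p\exp\{-p\lambda^2\eta^2d_{\min}/(2\sigma^2)\}$, the solution of (\ref{eq:lasso}) is unique and has the signs of $\beta^*$.
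\end{theorem}

\noindent\textbf{Remarks.} The printed third condition is $\min_{j\in S}|\beta^*_j|\ge2\lambda\sqrt{scp/n}$. Its proof bounds $\|B^{-1}b\|_\infty$ by $\sqrt{s/\Lambda_{\min}(B)}$ for $B=\tilde X(S)^T\tilde X(S)$, whereas the valid bound is $\sqrt s/\Lambda_{\min}(B)$. The printed statement is false for every $c$, as the following example shows.

Choose $h\ge2$ with $ch^2\ge2$, and an integer $m>4ch^4$. Let $a=(h,1,\dots,1)^T\in\R^m$, so that $m\le\|a\|^2\le2m$. Take
\[
p=nm,\qquad X=\sqrt n\,(I_n\otimes a^T),\qquad\beta^*=2\lambda\sqrt{cm}\;e_1 .
\]
Then $XX^T=n\|a\|^2I_n$ and $\tilde X=(I_n\otimes a^T)/\|a\|$. The printed hypotheses hold with $d_{\min}=1$ and $\eta=1/2$, because $\|X_1\|^2/n=h^2$, $\|r(\tilde X)\|_\infty=1/h$, and $\|\tilde X_1\|^2\ge h^2/(2m)\ge n/(cp)$. However,
\[
\|\tilde X^T\tilde X\beta^*\|_\infty=2\lambda\sqrt{cm}\,h^2/\|a\|^2\le2\lambda h^2\sqrt{c/m}<\lambda .
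\]
As $\sigma\to0$, we therefore have $\|\tilde X^T\tilde Y\|_\infty<\lambda$, and hence $\tilde\beta(\lambda)=0$, with probability tending to one. The printed bound says instead that the probability of sign recovery tends to one.

\section{Discussion}\label{sec:disc}

Earlier arguments show that the dependence among the columns of a Stiefel matrix is small enough to tolerate. The proof given here observes that it acts in the favorable direction, so it never has to be measured. This is why the bound does not depend on the ratio $p/n$.

Like the original theorem, the argument relies on rotation invariance. It applies to $FX$ whenever $XO\eqd X$ for all orthogonal $O$, which includes both random design models of \citet{jr12}. It does not cover Gaussian rows with a fixed, general covariance matrix.

\appendix

\section{Proof of the main theorem}\label{app:main}

The standard normal density satisfies $\phi(x+u)\le e^{-x^2/2}\phi(u)$ for $x,u\ge0$. Integrating over $u$ shows that $Z_1\sim N(0,1)$ satisfies
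\begin{equation}\label{eq:tail}
P(|Z_1|\ge x)\le e^{-x^2/2}.
\end{equation}
Hence, if $Q\sim\chi^2_m$ is independent of $Z_1$ and $a>0$,
\begin{equation}\label{eq:ratio}
P(Z_1^2\ge aQ)\le E\,e^{-aQ/2}=(1+a)^{-m/2}.
\end{equation}

\begin{lemma}\label{lem:angle}
Let $V$ be uniform on $V(n,p)$ with $n\ge2$, and let $Z\sim N(0,I_n)$. The columns of $V$ are almost surely nonzero, and for $j\ne k$ and $0<t<1$,
\[
P\big(|\cos(V_j,V_k)|\ge t\big)\le P\big(|Z_1|\ge t\|Z\|\big)\le(1-t^2)^{(n-1)/2}.
\]
\end{lemma}

\begin{proof}
By Definition \ref{def:unif}, $V_j\eqd Vx$ for every unit vector $x$. So $V_j\eqd Vh/\|h\|$ for an independent $h\sim N(0,I_p)$. Since $Vh\sim N(0,I_n)$, we get $V_j\ne0$ almost surely.

For every unit vector $x\perp e_j$, some orthogonal matrix fixes $e_j$ and sends $e_k$ to $x$. Thus $(V_j,V_k)\eqd(V_j,Vx)$. Let $g\sim N(0,I_p-e_je_j^T)$ be independent of $V$. Conditioning on $g$ and taking $x=g/\|g\|$ gives
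\[
\cos(V_j,V_k)\eqd\cos(V_j,Vg).
\]
Now condition on $V$ instead. Because $VV^T=I_n$,
\[
Vg\sim N(0,\;I_n-V_jV_j^T).
\]
In an orthonormal basis that begins with $V_j/\|V_j\|$, the vector $Vg$ is therefore distributed as $(\rho Z_1,Z_2,\dots,Z_n)$, where $\rho^2=1-\|V_j\|^2\le1$. With $Q=Z_2^2+\dots+Z_n^2$, the squared cosine is distributed as
\[
\frac{\rho^2Z_1^2}{\rho^2Z_1^2+Q}\le\frac{Z_1^2}{Z_1^2+Q}.
\]
This is the first inequality. The second is (\ref{eq:ratio}) with $a=t^2/(1-t^2)$ and $m=n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $t=(1-\eta)/(2s-1)$. By Lemma \ref{lem:angle} and a union bound, with probability at least $1-\binom p2e^{-(n-1)t^2/2}$, which is (\ref{eq:main}), all off-diagonal entries of $\bar V^T\bar V$ are at most $t$ in absolute value.

On this event, take any $S$ with $|S|\le s$ and let $B=\bar V(S)^T\bar V(S)$. For any vector $x$, the coordinate where $|x_i|$ is largest shows that
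\[
\|Bx\|_\infty\ge\big(1-(s-1)t\big)\|x\|_\infty\ge\frac{s}{2s-1}\|x\|_\infty .
\]
So $B$ is invertible, and for every sign vector $b$,
\[
\|r(\bar V)\|_\infty\le st\,\|B^{-1}b\|_\infty\le(2s-1)t=1-\eta .
\]
Finally, $n\ge64s^4/(1-\eta)^4$ implies $t^2/2\ge n^{-1/2}$. The failure probability is then at most $\binom p2e^{1-\sqrt n}\le4p^2e^{-\sqrt n}$.
\end{proof}

\section{Proofs of the supplementary results}

\subsection{Unnormalized columns}

\begin{proof}[Proof of Proposition \ref{prop:raw}]
The orthogonal group acts transitively on $V(n,p)$, so Definition \ref{def:unif} determines the law of $V$. We may therefore take $V=(GG^T)^{-1/2}G$. Almost surely, $G(S)$ and $V(S)$ have rank $s$.

For $A\in\{G,V\}$, let $w_A=A(S)(A(S)^TA(S))^{-1}b$. This is the shortest solution of $A(S)^Tw=b$, and $A^Tw_A$ equals $b$ on $S$ and $r(A)$ on $S^c$. The vector $w=(GG^T)^{1/2}w_G$ satisfies $V^Tw=G^Tw_G$, so it solves $V(S)^Tw=b$. Since $V^T$ preserves lengths,
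\[
s+\|r(V)\|^2=\|w_V\|^2\le\|w\|^2=s+\|r(G)\|^2 .
\]
Right multiplying $G(S^c)$ by a fixed orthogonal matrix preserves $GG^T$ and the law of $G$, and rotates both $r(V)$ and $r(G)$. Each of these vectors is thus distributed as its length times an independent uniform unit vector. This gives the first inequality.

Given $G(S)$, each entry of $r(G)$ is $N(0,\|w_G\|^2)$, with $\|w_G\|^2=b^T(G(S)^TG(S))^{-1}b$. Rotating $b$ to $\sqrt s\,e_1$ shows that $\|w_G\|^2\eqd s/Q$, where $Q$ is the squared distance from one column of $G(S)$ to the span of the other $s-1$. Hence $Q\sim\chi^2_{n-s+1}$. Apply (\ref{eq:ratio}) with $a=t^2/s$ to each of the $p-s$ entries.
\end{proof}

\subsection{Sign consistency}

\begin{proof}[Proof of Theorem \ref{thm:low}]
We have $\tilde X^T\tilde X=I_p$ and $\tilde X^T\tilde Y=WD^{-1}U^TY=\hat\beta$, the least squares estimator. So (\ref{eq:lasso}) minimizes $\frac12\|\beta-\hat\beta\|^2+\lambda\|\beta\|_1$, and $\tilde\beta_j=\sign(\hat\beta_j)(|\hat\beta_j|-\lambda)_+$. All signs are correct when $\|\hat\beta-\beta^*\|_\infty<\lambda$. Each $\hat\beta_j-\beta_j^*$ is a centered Gaussian with variance at most $\sigma^2/(nC)$, so (\ref{eq:tail}) and a union bound finish the proof.
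\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
We use the witness construction of \citet{wainwright}, as \citet{jr12} do. Put
\[
A=\tilde X(S),\quad M=(A^TA)^{-1},\quad H=I_n-AMA^T,\quad\xi=F\epsilon,\quad K=cp/n .
\]
Since $\tilde X$ has operator norm one, its columns have length at most one, and condition 2 gives $1\le\Lambda_{\max}(M)\le K$. The covariance of $\xi$ has eigenvalues at most $\tau^2=\sigma^2/(p\,d_{\min})$. So each $\tilde X_k^TH\xi$ has variance at most $\tau^2$, and each entry of $MA^T\xi$ has variance at most $K\tau^2$. By (\ref{eq:tail}), outside an event of probability at most $p\,e^{-\lambda^2\eta^2/(2\tau^2)}$,
\[
\max_{k\notin S}|\tilde X_k^TH\xi|<\lambda\eta\qquad\text{and}\qquad\|MA^T\xi\|_\infty<\lambda\eta\sqrt K .
\]
Assume these inequalities. Define $\gamma(S)=\beta^*(S)+M(A^T\xi-\lambda b)$ and $\gamma(S^c)=0$. Then
\[
\|\gamma-\beta^*\|_\infty<\lambda\eta\sqrt K+\lambda K\sqrt s\le2\lambda K\sqrt s,
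\]
so $\gamma$ has the signs of $\beta^*$ by condition 3. Its residual $R=\tilde Y-\tilde X\gamma=H\xi+\lambda AMb$ satisfies $A^TR=\lambda b$ and, by condition 1, $|\tilde X_k^TR|<\lambda$ for $k\notin S$. Consequently, moving from $\gamma$ to $\gamma+\delta$ increases the objective in (\ref{eq:lasso}) by at least
\[
\tfrac12\|\tilde X\delta\|^2+\sum_{k\notin S}\big(\lambda-|\tilde X_k^TR|\big)|\delta_k| .
\]
This is positive for $\delta\ne0$, because $A$ has rank $s$. Hence $\gamma$ is the unique solution.
\end{proof}

\end{document}
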